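# Coloured classification of nuclear 𝒵-stable C\*-algebras and the number of colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott and Im proved that unital, simple, separable, nuclear, $\mathcal Z$-stable C\*-algebras satisfying the UCT are coloured isomorphic, in an ultrapower sense, when their tracial simplices agree. We remove the UCT and obtain a 2-coloured isomorphism in the original sense of Castillejos, answering his question. More generally, we classify separable nuclear $\mathcal Z$-stable C\*-algebras up to coloured isomorphism, without simplicity or a unit. The number of colours needed is governed by a Banach–Mazur distance between trace cones, and we determine it exactly for unital simple algebras. The main tool converts isomorphisms of Razak–Jacelon stabilizations into coloured isomorphisms of the algebras themselves.

## 1. Introduction

Algebras denoted $A,B,D$ are nonzero and separable. An *order zero map* is a completely positive contraction that preserves orthogonality. We write $\mathcal Z$ for the Jiang–Su algebra, $\mathcal W$ for the Razak–Jacelon algebra, $\mathcal K$ for the compact operators, and $\mathcal R=\mathcal W\otimes\mathcal K$. Tensor products are minimal.

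Following Castillejos [C], we call $A$ and $B$ **$n$-coloured isomorphic**, and write $A\cong_n B$, if there are order zero maps $\varphi:A\to B$, $\psi:B\to A$ and unitaries $u_{i,j}\in M(A)$, $v_{i,j}\in M(B)$ such that
$$
\lim_{j\to\infty}\sum_{i=1}^n u_{i,j}\,\psi\varphi(a)\,u_{i,j}^*=a,\qquad
\lim_{j\to\infty}\sum_{i=1}^n v_{i,j}\,\varphi\psi(b)\,v_{i,j}^*=b \tag{1.1}
$$
for all $a\in A$ and $b\in B$. For unital algebras this is equivalent to his formulation with unitaries in ultrapowers, and $\cong_1$ is isomorphism. The unitaries we construct lie in the unitizations of $A$ and $B$.

### Previous results

Call an algebra *classifiable* if it is unital, simple, separable, nuclear, $\mathcal Z$-stable and satisfies the UCT.

* Castillejos [C] proved that two classifiable algebras are 2-coloured isomorphic if both have no tracial state, or both have exactly one. He asked whether classifiable algebras with isomorphic tracial simplices are always $n$-coloured isomorphic for some $n$ (see the introduction of [EI]).
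* Elliott and Im [EI, Theorem 3.5] treated all tracial simplices, but for a modified relation, which we call *EI-coloured isomorphism* (see Section 7). It uses maps between ultrapowers, and contractions in place of unitaries. They raised the problem of removing the UCT in [EI, Question 3.10].

I know of no stronger results on either relation. In a related direction, the algebras $A\otimes\mathcal R$ with $A$ nuclear are classified by traces. This is due to Elliott, Gong, Lin and Niu [EGLN] for simple $A$, and to a 2026 preprint of OpenAI [O] in general.

### New results

Let $T(A)$ be the topological cone of all lower semicontinuous traces $A_+\to[0,\infty]$, as in [ERS], and let $T_1(A)$ be the set of tracial states. An isomorphism of cones is an additive, positively homogeneous homeomorphism. Put $\|\tau\|=\sup\{\tau(a):a\in A_+,\ \|a\|\le1\}\in[0,\infty]$. Define
$$
\Delta(A,B)=\inf C^2\in[1,\infty],
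$$
where the infimum is over all $C\ge 1$ for which some isomorphism $\gamma:T(B)\to T(A)$ satisfies
$$
C^{-1}\|\tau\|\le\|\gamma(\tau)\|\le C\|\tau\|\qquad(\tau\in T(B)). \tag{1.2}
$$

**Theorem A.** *Let $A,B$ be separable, nuclear and $\mathcal Z$-stable, and let $n\ge2$.*

1. *We have $\ \Delta(A,B)<n\ \Longrightarrow\ A\cong_nB\ \Longrightarrow\ \Delta(A,B)\le n$.*
2. *If $A$ and $B$ are simple and at least one is unital, then $A\cong_nB$ if and only if $\Delta(A,B)<n$.*

**Corollary B.** *Let $A,B$ be separable, nuclear and $\mathcal Z$-stable.*

1. *If there is a norm-preserving isomorphism $T(B)\to T(A)$, then $A\cong_2B$. If in addition $A,B$ are unital, they are EI-coloured isomorphic.*
2. *Both conclusions hold if $A,B$ are unital and simple and $T_1(A),T_1(B)$ are affinely homeomorphic (possibly empty).*
3. *If $A,B$ are both unital or both stable, then $A\cong_nB$ for some $n$ if and only if $T(A)\cong T(B)$. In the stable case $n=2$ suffices.*

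Part 2 removes the UCT from the Elliott–Im theorem. It also answers Castillejos's question with the optimal number of colours. The construction itself needs neither nuclearity nor exactness.

**Theorem C.** *Let $A,B$ be separable and $\mathcal Z$-stable, with $A\otimes\mathcal W\cong B\otimes\mathcal W$. Then $A\cong_2B$. If $A,B$ are unital, they are also EI-coloured isomorphic.*

For example, Theorem C and the main theorem of Nawata's preprint [N] give $C^*_r(\mathbb F_k)\otimes\mathcal Z\cong_2C^*_r(\mathbb F_l)\otimes\mathcal Z$ for all integers $k,l\ge2$.

The last result shows that Theorem A is sharp.

**Theorem D.** *Let $n\ge2$.*

1. *There are unital simple $\mathcal Z$-stable AF algebras for which the least possible number of colours is exactly $n$. The relation $\cong_n$ is not transitive.*
2. *There are nonunital, simple, separable, nuclear, $\mathcal Z$-stable algebras $A,B,B'$ such that $T(B)\cong T(B')$ isometrically, $\Delta(A,B)=n$, $A\cong_nB$ and $A\not\cong_nB'$. Thus normed trace cones cannot decide the boundary case of Theorem A(1).*

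**Dependence on [O].** The main theorem of that preprint is used, as a black box, only for the existence assertions in Theorem A(1) and Corollary B for *non-simple* algebras. The simple case and Theorems C and D rest on published results.

**Method and credit.** There are order zero maps $A\to A\otimes\mathcal W$, $a\mapsto a\otimes w$, and $A\otimes\mathcal W\subseteq A\otimes\mathcal Z\cong A$. Since the flip on $\mathcal W\otimes\mathcal W$ is approximately inner, these maps are mutually inverse up to multiplication by a positive element of $\mathcal Z$. A compression argument then takes care of the norms of traces. Finally, an infinitely divisible spectral distribution lets us use exactly $n$ colours.

The use of approximately inner flips goes back to Effros and Rosenberg. Obtaining colours from a partition of unity in $\mathcal Z$ comes from [SWW, BBSTWW], following Matui and Sato. Castillejos [C] used a convolution square root of a spectral distribution. Section 4 elaborates on the familiar $2\times2$ unitary dilation trick.

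## 2. Results used

We identify $D$ with $D\otimes e_{11}\subseteq D\otimes\mathcal K$. We write $s_D$ for a strictly positive contraction in $D$, and $\precsim$ for Cuntz subequivalence. For a positive contraction $a$, put $d_\tau(a)=\lim_k\tau(a^{1/k})$. Then $d_\tau(s_D)=\|\tau\|$.

**Order zero maps** [WZ]. If $\chi:A\to B$ has order zero and $E=C^*(\chi(A))$, then $\chi=h\pi(\cdot)$ for a $*$-homomorphism $\pi:A\to M(E)$ and a central positive contraction $h\in M(E)$. Compositions and tensor products of order zero maps have order zero. With $y=h^{1/2}\pi(x)\in E$ we have $\chi(x^*x)=y^*y$ and $\chi(xx^*)=yy^*$. Hence $\chi^*\tau=\tau\circ\chi$ defines a map $T(B)\to T(A)$.

**Traces and comparison.**

* **(T1)** [ERS, §3] The cone $T(A)$ is compact Hausdorff. A net $\tau_i$ converges to $\tau$ if and only if
$$\limsup_i\tau_i((a-\varepsilon)_+)\le\tau(a)\le\liminf_i\tau_i(a)\qquad(a\in A_+,\ \varepsilon>0).$$
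On densely finite traces this is pointwise convergence on the Pedersen ideal. If $A$ is simple, the only other trace is the one that is infinite on $A_+\setminus\{0\}$.
* **(T2)** [ERS, Lemma 2.2] If $a,b\ge0$ and $\|a-b\|<\varepsilon$, then $\tau((a-\varepsilon)_+)\le\tau(b)$.
* **(T3)** (Rørdam's lemma) If $a\precsim b$ in $A$ and $\varepsilon>0$, there is $y\in A$ with $y^*y=(a-\varepsilon)_+$ and $yy^*\in\overline{bAb}$.
* **(T4)** [Rø], [ERS, §§4, 6] Let $A$ be exact and $\mathcal Z$-stable, and let $0<c<1$. If $d_\tau(a)\le c\,d_\tau(b)$ for all $\tau\in T(A)$, then $a\precsim b$.

**The algebras $\mathcal Z$ and $\mathcal W$.** Both are simple and nuclear, with a unique tracial state, stable rank one and $K_1=0$. In particular, $\mathcal Z$ and $\widetilde{\mathcal W}$ have connected unitary groups.

* There is an isomorphism $\eta:\mathcal Z\otimes\mathcal Z\to\mathcal Z$, and unital endomorphisms of $\mathcal Z$ are approximately inner [JS].
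* We have $\mathcal W\otimes M_k\cong\mathcal W$, and automorphisms of $\mathcal W$ are approximately inner by unitaries of $\widetilde{\mathcal W}$ ([Raz], [J, Corollary 4.6]). Also $\mathcal W\otimes\mathcal W\cong\mathcal W$ [EGLN].
* There is a trace-preserving embedding $\mathcal W\to\mathcal Z$ ([Ro1]; see [BP, Remark 2.3]). We fix one and regard $\mathcal W\subseteq\mathcal Z$.

Write $d=d_{\tau_{\mathcal Z}}$ and $\tau_{\mathcal R}=\tau_{\mathcal W}\otimes\mathrm{Tr}$. The rank identifies $\mathrm{Cu}(\mathcal W)$ with $[0,\infty]$. It also determines those classes in $\mathrm{Cu}(\mathcal Z)$ which are not classes of projections [ERS, §6].

For nuclear $A$, the map $\tau\mapsto\tau\otimes\tau_{\mathcal R}$ identifies $T(A)$ with $T(A\otimes\mathcal R)$; see [Ro2, §5].

**Theorem 2.1** ([EGLN] in the simple case, [O] in general). *Let $A,B$ be separable and nuclear, and let $\gamma:T(B)\to T(A)$ be an isomorphism. There is an isomorphism $\theta:A\otimes\mathcal R\to B\otimes\mathcal R$ such that*
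$$(\tau\otimes\tau_{\mathcal R})\circ\theta=\gamma(\tau)\otimes\tau_{\mathcal R}\qquad(\tau\in T(B)). \tag{2.1}$$

In the simple case the precise chain of references is as follows. The algebras $A\otimes\mathcal R$ and $B\otimes\mathcal R$ are stable and KK-contractible, and have finite nuclear dimension by [CE]. If they have nonzero densely finite traces, they are inductive limits of Razak algebras by [EGLN], and $\gamma$ lifts by [Raz] or [Ro1]. Otherwise both are $\mathcal O_2\otimes\mathcal K$, by the Kirchberg–Phillips theorem.

## 3. Multiplying a map by a measure

For order zero maps $\alpha,\beta:A\to D$, write $\alpha\approx\beta$ if $u_j\alpha(a)u_j^*\to\beta(a)$ for all $a$, where the $u_j$ are unitaries in the identity component $U_0(M(D))$. This is an equivalence relation. By lower semicontinuity and symmetry, it implies $\alpha^*=\beta^*$ on $T(D)$.

**Lemma 3.1.** *The $u_j$ can be chosen to be finite products of exponentials $e^{ik}$ with $k\in D_{sa}$. The relation $\approx$ is preserved by composing on either side with an order zero map, and by tensoring with an identity map.*

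*Proof.* An element of $U_0(M(D))$ is a finite product of exponentials $e^{ik}$ with $k\in M(D)_{sa}$. If $(e_l)$ is an approximate unit of $D$, then $\exp(ie_lke_l)\to e^{ik}$ strictly. This gives the first claim.

Precomposition and tensoring are clear. For postcomposition, let $\chi=h\pi:D\to B$ have order zero and put $E=C^*(\chi(D))$. If $u=\prod_l e^{ik_l}$ with $k_l\in D_{sa}$, then $\chi(uxu^*)=v\chi(x)v^*$, where $v=\prod_l e^{i\pi(k_l)}\in U_0(M(E))$. So $\chi\alpha\approx\chi\beta$ as maps into $E$. By the first claim, the same holds as maps into $B$. ∎

Let $i_A(a)=a\otimes1\in A\otimes\mathcal Z$. Call an isomorphism $\sigma_A:A\otimes\mathcal Z\to A$ *standard* if $\sigma_Ai_A\approx\mathrm{id}_A$. By Lemma 3.1, it then follows that $i_A\sigma_A\approx\mathrm{id}_{A\otimes\mathcal Z}$.

Every $\mathcal Z$-stable algebra has a standard isomorphism: on $A=A_0\otimes\mathcal Z$, take $\mathrm{id}_{A_0}\otimes\eta$. Once $\sigma_A$ is fixed, we use on $A\otimes E$ the standard isomorphism $a\otimes e\otimes z\mapsto\sigma_A(a\otimes z)\otimes e$, for $E=\mathcal W,\mathcal K,\mathcal R$.

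For a positive contraction $z\in\mathcal Z$, define the order zero map
$$m_z:A\to A,\qquad m_z(a)=\sigma_A(a\otimes z).$$
We use the same symbol on every $\mathcal Z$-stable algebra. Note that $m_z$ is additive in $z$ and that $m_1\approx\mathrm{id}$.

**Lemma 3.2.** *If $\chi:A\to B$ is an order zero map between $\mathcal Z$-stable algebras, then $\chi m_z\approx m_z\chi$. Moreover, $m_{z'}m_z\approx m_{\eta(z\otimes z')}$.*

*Proof.* For any standard $\sigma_A$ and $\sigma_B$,
$$\chi\sigma_A\approx\sigma_Bi_B\chi\sigma_A=\sigma_B(\chi\otimes\mathrm{id}_{\mathcal Z})i_A\sigma_A\approx\sigma_B(\chi\otimes\mathrm{id}_{\mathcal Z}).$$
Precomposing with $a\mapsto a\otimes z$ gives the first claim.

Now apply the displayed formula to $\chi=\sigma_A$, using the standard isomorphism $\mathrm{id}_A\otimes\eta$ for its domain $A\otimes\mathcal Z$. This gives $\sigma_A(\mathrm{id}_A\otimes\eta)\approx\sigma_A(\sigma_A\otimes\mathrm{id}_{\mathcal Z})$. Precompose with $a\mapsto a\otimes z\otimes z'$. ∎

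The *law* of a positive contraction $z\in\mathcal Z$ is the measure $\mu$ on $(0,1]$ with $\tau_{\mathcal Z}(f(z))=\int f\,d\mu$ for $f\in C_0(0,1]$. Its mass $\|\mu\|$ equals $d(z)$. Let $\mathcal M$ be the set of Borel measures on $(0,1]$ with full support and mass at most one. It is closed under multiplicative convolution $*$.

**Lemma 3.3.** *Every $\mu\in\mathcal M$ is the law of a positive contraction in $\mathcal W$. Any two positive contractions in $\mathcal Z$ with law $\mu$ are approximately unitarily equivalent.*

*Proof.* Let $D$ have stable rank one. By [CiE] (see [EI, Theorem 1.18]), approximate unitary equivalence classes of $*$-homomorphisms $C_0(0,1]\to D$ correspond bijectively to Cu-morphisms $\mathrm{Lsc}((0,1],\overline{\mathbb N})\to\mathrm{Cu}(D)$ sending $1$ to an element at most $[s_D]$.

For existence, use $f\mapsto\int f\,d\mu\in[0,\infty]=\mathrm{Cu}(\mathcal W)$. As in [EI, §2], this preserves compact containment. Indeed, if $0\ne f\ll g$, then $f$ is bounded and supported in a compact subset of $\{g>0\}$. That subset is proper, since $(0,1]$ has no nonempty compact open sets. Hence $\int f\,d\mu<\int g\,d\mu$.

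For uniqueness, an element $z$ with law $\mu$ has spectrum $[0,1]$. If $0\neq f\in C_0(0,1]_+$, then $0$ is not isolated in the spectrum of $f(z)$. So $f(z)$ is not Cuntz equivalent to a projection, and its class is determined by $d(f(z))=\mu(\{f>0\})$. ∎

For $\mu\in\mathcal M$, write $m_\mu$ for $m_z$, where $z$ has law $\mu$. By Lemma 3.3 this is well defined up to $\approx$. Lemma 3.2 becomes
$$\chi m_\mu\approx m_\mu\chi,\qquad m_\mu m_\nu\approx m_{\mu*\nu}. \tag{3.1}$$

The next lemma links $D$ with $D\otimes\mathcal W$.

**Lemma 3.4.** *Let $D$ be $\mathcal Z$-stable and let $w\in\mathcal W$ have law $\mu\in\mathcal M$. Define*
$$t_D:D\to D\otimes\mathcal W,\quad t_D(x)=x\otimes w,\qquad\text{and}\qquad j_D=\sigma_D|_{D\otimes\mathcal W}:D\otimes\mathcal W\to D.$$
*Then $j_Dt_D\approx m_\mu$ and $t_Dj_D\approx m_\mu$.*

*Proof.* By definition, $j_Dt_D=m_w$. The flip $F$ of $\mathcal W\otimes\mathcal W\cong\mathcal W$ is an automorphism, so $F\approx\mathrm{id}$. Since $t_Dj_D(x)=(j_D\otimes\mathrm{id}_{\mathcal W})(x\otimes w)$, the map $t_Dj_D$ is equivalent to
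$$x\mapsto(j_D\otimes\mathrm{id}_{\mathcal W})(\mathrm{id}_D\otimes F)(x\otimes w).$$
This map sends $b\otimes y$ to $\sigma_D(b\otimes w)\otimes y$. It is therefore $m_w$ on $D\otimes\mathcal W$. ∎

## 4. From the stabilization back to the algebra

We need to move maps and equivalences from $D\otimes\mathcal K$ into $D$. No cancellation property is assumed, so we give up an arbitrarily small proportion of the rank instead.

For $N\ge1$, let $q=\mathrm{diag}(1,\dots,1,0)\in M_{N+1}$.

**Lemma 4.1.** *Let $E\subseteq F$ be C\*-algebras and let $c\in E$ be a contraction. There is $U\in U_0(M_{N+1}(\widetilde E))$ such that*
$$\|U(y\otimes q)-cy\otimes q\|\le N\|(1-c^*c)^{1/2}y\|\qquad(y\in F).$$

*Proof.* Let $V_i$ act on coordinates $i$ and $N+1$ by the unitary
$$\begin{pmatrix}c&-(1-cc^*)^{1/2}\\(1-c^*c)^{1/2}&c^*\end{pmatrix},$$
and as the identity on the other coordinates. Replacing $c$ by $tc$, $t\in[0,1]$, connects $V_i$ to a scalar matrix.

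Suppose $Y$ is diagonal, with $i$-th entry $y$ and last entry $0$. Then $V_iY$ is obtained from $Y$ by replacing the $i$-th entry by $cy$ and inserting $(1-c^*c)^{1/2}y$ in position $(N+1,i)$. Take $U=V_N\cdots V_1$ and add up the $N$ errors. ∎

**Lemma 4.2.** *Let $\alpha,\beta:A\to D$ be order zero maps. Suppose there are contractions $c_j\in D$ with*
$$c_j\alpha(a)c_j^*\to\beta(a),\qquad c_j^*c_j\alpha(a)\to\alpha(a)\qquad(a\in A). \tag{4.1}$$
*Then $\alpha(\cdot)\otimes q\approx\beta(\cdot)\otimes q$ in $D\otimes M_{N+1}$, for every $N$. If $D$ is stable, then $\alpha\approx\beta$.*

*Proof.* Let $U_j$ be given by Lemma 4.1 for $c_j$. For $a\ge0$ and $y=\alpha(a)^{1/2}$, we have $(1-c_j^*c_j)^{1/2}y\to0$. Hence $U_j(y\otimes q)-c_jy\otimes q\to0$, and so $U_j(\alpha(a)\otimes q)U_j^*\to\beta(a)\otimes q$.

If $D=D_0\otimes\mathcal K$, take $N=1$ and an isomorphism $\lambda:\mathcal K\otimes M_2\to\mathcal K$. The map $\lambda(\cdot\otimes q)$ is conjugation by an isometry, and an isometry is a strong limit of unitaries. So $\lambda(\cdot\otimes q)\approx\mathrm{id}_{\mathcal K}$. Now compose the first conclusion with $\mathrm{id}_{D_0}\otimes\lambda$. ∎

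**Lemma 4.3.** *Let $a,b$ be positive contractions in a C\*-algebra $F$ with $a\precsim b$, and let $E=\overline{bFb}$. For every $N$ there is $x\in M_{N+1}(F)$ with $x^*x=a\otimes q$ and $xx^*\in M_{N+1}(E)$.*

*Proof.* Put $\delta_j=16^{-j}$. By (T3), choose $y_j$ with $y_j^*y_j=(a-\delta_j)_+$ and $y_jy_j^*\in E$. Then
$$y_j^*y_j\le y_{j+1}^*y_{j+1}\le y_j^*y_j+\delta_j.$$
It follows that $c_j=y_{j+1}(y_j^*y_j+\delta_j)^{-1}y_j^*$ is a contraction in $E$, and that
$$\|c_jy_j-y_{j+1}\|=\delta_j\|y_{j+1}(y_j^*y_j+\delta_j)^{-1}\|\le\delta_j^{1/2}.$$
Consequently
$$0\le y_j^*(1-c_j^*c_j)y_j\le y_{j+1}^*y_{j+1}-(c_jy_j)^*(c_jy_j)\le2\delta_j^{1/2}.$$
Lemma 4.1 now gives unitaries $U_j\in M_{N+1}(\widetilde E)$ with
$$\|U_j(y_j\otimes q)-y_{j+1}\otimes q\|\le3N2^{-j}.$$
So $x_j=U_1^*\cdots U_{j-1}^*(y_j\otimes q)$ is a Cauchy sequence. We have $x_j^*x_j=(a-\delta_j)_+\otimes q$ and $x_jx_j^*\in M_{N+1}(E)$. Take $x=\lim_j x_j$. ∎

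**Proposition 4.4.** *Let $D$ be $\mathcal Z$-stable and let $\zeta\in\mathcal M$ satisfy $\|\zeta\|<1$.*

1. *If order zero maps $\alpha,\beta:A\to D$ satisfy $\alpha\approx\beta$ as maps into $D\otimes\mathcal K$, then $m_\zeta\alpha\approx m_\zeta\beta$ as maps into $D$.*
2. *If $\chi:A\to D\otimes\mathcal K$ has order zero and $\chi(s_A)\precsim s_D$, then there is an order zero map $\alpha:A\to D$ with $\alpha\approx m_\zeta\chi$ as maps into $D\otimes\mathcal K$.*

*Proof.* Choose $N$ with $\frac{N+1}N\|\zeta\|\le1$, and choose $y\in\mathcal W$ with law $\frac{N+1}N\zeta$. Define an order zero map
$$\kappa:M_{N+1}\to\mathcal W\otimes M_{N+1}\cong\mathcal W\subseteq\mathcal Z,\qquad x\mapsto y\otimes x.$$
Then $\kappa(q)$ has law $\zeta$. The order zero map
$$L=\sigma_{D\otimes\mathcal K}\circ(\mathrm{id}\otimes\kappa):D\otimes\mathcal K\otimes M_{N+1}\to D\otimes\mathcal K$$
sends $D\otimes M_{N+1}$ into $D$, and $L(\cdot\otimes q)=m_{\kappa(q)}$.

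(1) Let $(u_j)$ implement the equivalence, and let $(e_j)$ be an approximate unit of $D$. Since $u_j\alpha(a)-\beta(a)u_j\to0$ and both maps take values in $D$, the contractions $c_j=e_ju_je_j\in D$ satisfy (4.1). Apply Lemma 4.2 and compose with $L|_{D\otimes M_{N+1}}$.

(2) The range of $\chi$ lies in the hereditary subalgebra generated by $a=\chi(s_A)$. Lemma 4.3 gives $x$ with $x^*x=a\otimes q$ and $xx^*\in D\otimes M_{N+1}$. Let $x=v|x|$ be the polar decomposition in the bidual. Then
$$\chi'=v(\chi(\cdot)\otimes q)v^*$$
is an order zero map into $D\otimes M_{N+1}$. The contractions $x(x^*x+1/j)^{-1/2}$ satisfy (4.1) for the pair $\chi(\cdot)\otimes q$ and $\chi'$. By Lemma 4.2, these maps are equivalent in the stable algebra $D\otimes\mathcal K\otimes M_{N+1}$. Take $\alpha=L\chi'$. ∎

## 5. The transfer theorem

Let $0<p\le1$. Call an isomorphism $\theta:A\otimes\mathcal R\to B\otimes\mathcal R$ **$p$-bounded** if
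$$\theta(s_A\otimes w)\precsim s_B\otimes s_{\mathcal W}\qquad\text{and}\qquad\theta^{-1}(s_B\otimes w)\precsim s_A\otimes s_{\mathcal W}$$
for every positive contraction $w\in\mathcal W$ with $d(w)<p$. For $\mu\in\mathcal M$, put $\bar\mu=\int t\,d\mu(t)$.

**Proposition 5.1.** *Let $A,B$ be $\mathcal Z$-stable and let $\theta$ be $p$-bounded. Let $\mu,\zeta\in\mathcal M$ satisfy $\|\mu\|<p$ and $\|\zeta\|<1$, and put $\rho=\mu^{*2}*\zeta^{*3}$. Then there are order zero maps $\varphi:A\to B$ and $\psi:B\to A$ with*
$$\psi\varphi\approx m_\rho\ \text{ in }A,\qquad\varphi\psi\approx m_\rho\ \text{ in }B.$$
*Moreover, if $\tau\in T_1(B)$ and $\tau'\in T_1(A)$ satisfy $(\tau\otimes\tau_{\mathcal R})\theta=\tau'\otimes\tau_{\mathcal R}$, then*
$$\tau\varphi=\bar\mu\,\bar\zeta\,\tau',\qquad\tau'\psi=\bar\mu\,\bar\zeta^{\,2}\,\tau. \tag{5.1}$$

*Proof.* Choose $w\in\mathcal W$ with law $\mu$, and use the notation of Lemma 3.4. Apply Proposition 4.4(2) with $D=B\otimes\mathcal W$ and with $D=A\otimes\mathcal W$. This gives order zero maps $\alpha:A\to B\otimes\mathcal W$ and $\beta:B\to A\otimes\mathcal W$ with
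$$\alpha\approx m_\zeta\theta t_A\ \text{ in }B\otimes\mathcal R,\qquad\beta\approx m_\zeta\theta^{-1}t_B\ \text{ in }A\otimes\mathcal R.$$
Put $\varphi=j_B\alpha$, $\psi_0=j_A\beta$ and $\psi=m_\zeta\psi_0$.

The map $J_A=j_A\otimes\mathrm{id}_{\mathcal K}:A\otimes\mathcal R\to A\otimes\mathcal K$ extends $j_A$. By Lemma 3.4 and (3.1), we have the following equivalences of maps into $A\otimes\mathcal K$:
$$
\begin{aligned}
\psi_0\varphi=J_A\beta j_B\alpha
&\approx J_Am_\zeta\theta^{-1}(t_Bj_B)\alpha\\
&\approx J_Am_\zeta\theta^{-1}m_\mu m_\zeta\theta t_A\\
&\approx J_At_A\,m_{\mu*\zeta*\zeta}\ \approx\ m_{\mu^{*2}*\zeta^{*2}}.
\end{aligned}
$$
Proposition 4.4(1) gives $\psi\varphi\approx m_\rho$ in $A$. By symmetry, $m_\zeta\varphi\psi_0\approx m_\rho$ in $B$. By (3.1), $\varphi\psi\approx m_\zeta\varphi\psi_0$.

For (5.1), note that $\tau\sigma_B$ is a tracial state on $B\otimes\mathcal Z$ which restricts to $\tau$ on $B\otimes1$. It therefore equals $\tau\otimes\tau_{\mathcal Z}$. Hence
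$$\tau\varphi=(\tau\otimes\tau_{\mathcal R})\alpha=\bar\zeta\,(\tau\otimes\tau_{\mathcal R})\theta t_A=\bar\zeta\,\bar\mu\,\tau'.$$
The computation for $\psi$ is the same, with one more factor $\bar\zeta$. ∎

We next need a partition of unity in $\mathcal Z$ into $n$ elements with a common law. This law must have mass close to $1/n$, and it must have convolution roots.

**Lemma 5.2.** *Let $n\ge2$ and $0<\varepsilon<1/n$, and put*
$$\rho=(\tfrac1n-\varepsilon)\,\delta_1+2\varepsilon\,dt\in\mathcal M.$$

1. *There are positive contractions $h_1,\dots,h_n\in\mathcal Z$, each with law $\rho$, such that $\sum_i h_i=1$.*
2. *There are $\nu_r\in\mathcal M$, for $r>0$, with $\nu_1=\rho$, $\ \nu_r*\nu_{r'}=\nu_{r+r'}$ and $\|\nu_r\|=(\frac1n+\varepsilon)^r$.*

*Proof.* (1) Let $f$ be the continuous $1$-periodic function which rises linearly from $0$ to $1$ on $[0,\varepsilon]$, equals $1$ on $[\varepsilon,\frac1n]$, falls linearly to $0$ on $[\frac1n,\frac1n+\varepsilon]$, and vanishes on $[\frac1n+\varepsilon,1]$. Then $\sum_{i=1}^nf(t+i/n)=1$. Take $k\in\mathcal Z$ with Lebesgue law, and put $h_i=f(k+i/n)$.

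(2) Put $c=(1+n\varepsilon)/(1-n\varepsilon)>1$. For $s\ge0$,
$$\int t^s\,d\rho=\Big(\frac1n-\varepsilon\Big)\frac{s+c}{s+1}.$$
Let $\lambda$ be the finite measure on $(0,1]$ with the strictly positive density $t\mapsto\int_0^{c-1}t^x\,dx$. By Fubini's theorem, $\int t^s\,d\lambda=\log\frac{s+c}{s+1}$. With $\lambda^{*0}=\delta_1$, define
$$\nu_r=\Big(\frac1n-\varepsilon\Big)^r\sum_{l\ge0}\frac{r^l}{l!}\lambda^{*l}.$$
This is a positive measure with full support, and
$$\int t^s\,d\nu_r=\Big(\int t^s\,d\rho\Big)^r\qquad(s\ge0).$$
Finite measures on $(0,1]$ are determined by their moments, so all the claims follow. ∎

**Theorem 5.3.** *Let $A,B$ be separable and $\mathcal Z$-stable. If there is a $p$-bounded isomorphism $A\otimes\mathcal R\to B\otimes\mathcal R$ and $np^2>1$, then $A\cong_nB$.*

*Proof.* Note that $n\ge2$. Choose $0<\varepsilon<1/n$ with $\frac1n+\varepsilon<p^2$. Then choose $0<r<1/2$ with $(\frac1n+\varepsilon)^r<p$. In the notation of Lemma 5.2, apply Proposition 5.1 with
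$$\mu=\nu_r,\qquad\zeta=\nu_{(1-2r)/3}.$$
Since $\mu^{*2}*\zeta^{*3}=\nu_1=\rho$, we obtain $\psi\varphi\approx m_{h_i}$ and $\varphi\psi\approx m_{h_i}$ for every $i$.

Choose unitaries with $x_{i,j}\psi\varphi(a)x_{i,j}^*\to m_{h_i}(a)$ and $y_jm_1(a)y_j^*\to a$ for all $a\in A$. Since $\sum_im_{h_i}=m_1$, the unitaries $u_{i,j}=y_jx_{i,j}$ satisfy (1.1). The same argument applies to $B$. By Lemma 3.1, all the unitaries can be taken in the unitizations. ∎

If $\theta_0:A\otimes\mathcal W\to B\otimes\mathcal W$ is an isomorphism, then $\theta_0\otimes\mathrm{id}_{\mathcal K}$ is $1$-bounded. This proves the first assertion of Theorem C.

## 6. Proof of Theorem A

### Sufficiency

**Lemma 6.1.** *Let $A,B$ be nuclear and $\mathcal Z$-stable, and let $\gamma$ satisfy (1.2). Then the isomorphism $\theta$ of Theorem 2.1 is $C^{-1}$-bounded.*

*Proof.* Let $w\ne0$ with $d(w)<C^{-1}$. Every trace in $T(B\otimes\mathcal R)$ has the form $\tau\otimes\tau_{\mathcal R}$, and
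$$d_{\tau\otimes\tau_{\mathcal R}}(\theta(s_A\otimes w))=\|\gamma(\tau)\|\,d(w)\le C\,d(w)\,\|\tau\|=C\,d(w)\,d_{\tau\otimes\tau_{\mathcal R}}(s_B\otimes s_{\mathcal W}).$$
Since $C\,d(w)<1$, (T4) applies. The argument for $\theta^{-1}$ is the same. ∎

If $\Delta(A,B)<n$, we may choose $C^2<n$. Theorem 5.3 then gives $A\cong_nB$.

### Necessity

For bounded traces on unital algebras, invariance of the cone under $\cong_n$ is known [C, EI]. We need it for all of $T(A)$, together with the topology.

**Proposition 6.2.** *If $\varphi,\psi$ satisfy (1.1), then $\varphi^*:T(B)\to T(A)$ is an isomorphism with inverse $n\psi^*$, and*
$$\|\varphi^*\tau\|\le\|\tau\|\le n\|\varphi^*\tau\|\qquad(\tau\in T(B)). \tag{6.1}$$

*Proof.* Fix $\tau\in T(A)$ and a positive contraction $a\in A$. Put $b=\psi\varphi(a)$ and $b_{i,j}=u_{i,j}bu_{i,j}^*$. Lower semicontinuity gives $\tau(a)\le n\tau(b)$.

For the reverse inequality, assume $\tau(a)<\infty$. Given $\varepsilon>0$, choose $\delta>0$ with $2\sqrt{2\delta}<\varepsilon$, and put $g=\min(1,a/\delta)\in A$. Then $\tau(g^2)<\infty$, so $x\mapsto\tau(gxg)$ is a bounded positive functional. Also $\|(1-g)a(1-g)\|\le\delta$.

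For large $j$ it follows from (1.1) that $\|(1-g)b_{i,j}(1-g)\|\le2\delta$ for all $i$. Hence $\|b_{i,j}-gb_{i,j}g\|\le 2\sqrt{2\delta}<\varepsilon$. By (T2),
$$n\,\tau((b-\varepsilon)_+)\le\lim_j\sum_i\tau(gb_{i,j}g)=\tau(gag)\le\tau(a).$$
Letting $\varepsilon\to0$, we conclude that $n\varphi^*\psi^*=\mathrm{id}$. Similarly $n\psi^*\varphi^*=\mathrm{id}$. Since $\varphi$ and $\psi$ are contractive, (6.1) follows.

For continuity, suppose that $\tau_i\to\tau$ in $T(B)$ and $\varphi^*\tau_i\to\tau'$ in $T(A)$. By (T1),
$$\tau\varphi((a-\varepsilon)_+)\le\liminf_i\tau_i\varphi((a-\varepsilon)_+)\le\tau'(a)$$
for all $a\in A_+$ and $\varepsilon>0$. Thus $\varphi^*\tau\le\tau'$. The same argument for $n\psi^*$ gives $n\psi^*\tau'\le\tau$, and applying $\varphi^*$ gives $\tau'\le\varphi^*\tau$. So $\varphi^*$ is a bijection of compact Hausdorff spaces with closed graph, and hence a homeomorphism. ∎

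Taking $\gamma=\sqrt n\,\varphi^*$ and $C=\sqrt n$ gives $\Delta(A,B)\le n$. This proves Theorem A(1).

### The boundary case

Suppose that $A,B$ are simple, $A$ is unital, and $A\cong_nB$ with $n\ge2$. We show that $\Delta(A,B)<n$.

If $T_1(A)=\varnothing$, then all norms in (6.1) are $0$ or $\infty$, and $\Delta(A,B)=1$. Otherwise, the function $\tau'\mapsto\|n\psi^*\tau'\|$ on the compact set $T_1(A)$ is lower semicontinuous, with values in $[1,n]$. Let $c$ be its minimum. Then
$$c\|\tau'\|\le\|n\psi^*\tau'\|\le n\|\tau'\|\qquad(\tau'\in T(A)).$$
Rescaling gives $\Delta(A,B)\le n/c$, which settles the case $c>1$.

If $c=1$, there is $\tau\in T_1(B)$ with $\tau(\varphi(1_A))=1$. Then $\tau(b^*(1-\varphi(1_A))b)=0$ for all $b\in B$. Since $\tau$ is faithful, $\varphi(1_A)$ is a unit for $B$. Thus $\varphi^*$ preserves norms, and $\Delta(A,B)=1<n$. This proves Theorem A(2). ∎

## 7. The Elliott–Im relation and Corollary B

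Fix a free ultrafilter $\omega$, and let $A,B$ be unital. In [EI], order zero maps $\phi_1,\phi_2:A\to A_\omega$ are called *coloured equivalent* if there are $v_1,v_2,w_1,w_2\in A_\omega$ with
$$\phi_1=\sum_iw_i\phi_2(\cdot)w_i^*,\qquad\phi_2=\sum_iv_i\phi_1(\cdot)v_i^*,\qquad\sum_iv_i^*v_i=\sum_iw_i^*w_i=1,$$
such that $w_i^*w_i$ commutes with $\phi_2(A)$ and $v_i^*v_i$ commutes with $\phi_1(A)$. This relation is unchanged if either map is conjugated by a unitary.

The algebras $A$ and $B$ are *EI-coloured isomorphic* if there are order zero maps $\varphi:A_\omega\to B_\omega$ and $\psi:B_\omega\to A_\omega$ with two properties:

* $\psi\varphi|_A$ and $\varphi\psi|_B$ are coloured equivalent to the canonical inclusions;
* $\varphi^*$ and $\psi^*$ preserve *constant limit traces*, that is, traces of the form $\tau_\omega((x_l))=\lim_{l\to\omega}\tau(x_l)$ with $\tau$ a tracial state.

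**Proposition 7.1.** *Let $A,B$ be unital and $\mathcal Z$-stable, and let $\theta$ be $1$-bounded. Suppose some bijection $\gamma:T_1(B)\to T_1(A)$ satisfies (2.1) for all $\tau\in T_1(B)$. Then $A$ and $B$ are EI-coloured isomorphic.*

*Proof.* For $l\ge2$, apply Proposition 5.1 with $\mu=\zeta=\mu_l:=(1-\frac2l)\delta_1+\frac1l\,dt$, obtaining $\varphi_l$ and $\psi_l$. Let $\varphi,\psi$ be the induced order zero maps between the ultrapowers. Since $\bar\mu_l\to1$, (5.1) gives $\tau_\omega\varphi=\gamma(\tau)_\omega$ and $\gamma(\tau)_\omega\psi=\tau_\omega$. So constant limit traces are preserved.

Identify $\mathcal Z$ with $\mathcal Z\otimes\mathcal Z$. Choose $g_l$ in the first factor with law $\mu_l^{*5}$, and put $g=(g_l)\in\mathcal Z_\omega$. Choose $k_1$ in the second factor with Lebesgue law, and put $k_2=1-k_1$.

The spectral distribution of $g_lk_i$ on $[0,1]$ has full support. It converges weakly to Lebesgue measure, because $\tau_{\mathcal Z}(g_l)\to1$. Its quantile function $F_l$ is therefore continuous, and $F_l(t)\to t$ uniformly. By Lemma 3.3, $g_lk_i$ is approximately unitarily equivalent to $F_l(k_i)$. Hence there are unitaries $U_i\in\mathcal Z_\omega$ with $U_igk_iU_i^*=k_i$.

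As in [BBSTWW], put $w_i=U_ik_i^{1/2}$ and $v_i=U_i^*k_i^{1/2}$. Then
$$\sum_iw_igw_i^*=1,\qquad\sum_iv_iv_i^*=g,\qquad w_i^*w_i=v_i^*v_i=k_i,$$
and $k_i$ commutes with $g$.

Embed $\mathcal Z_\omega$ in $A_\omega\cap m_1(A)'$ using $\sigma_A(1\otimes\cdot)$. The identities above show that $m_1$ and $(m_{g_l})_l$ are coloured equivalent maps $A\to A_\omega$. We have $m_1\approx\mathrm{id}_A$ and $m_{g_l}\approx\psi_l\varphi_l$. By separability, the two maps are therefore unitarily equivalent in $A_\omega$ to the inclusion and to $\psi\varphi|_A$, respectively. The same argument applies to $B$. ∎

**End of the proof of Theorem C.** The tracial states of $A\otimes\mathcal W$ are exactly the $\tau\otimes\tau_{\mathcal W}$ with $\tau\in T_1(A)$, and likewise for $B$. So Proposition 7.1 applies to $\theta_0\otimes\mathrm{id}_{\mathcal K}$. ∎

**Proof of Corollary B.** (1) Apply Lemma 6.1 with $C=1$, followed by Theorem 5.3 and Proposition 7.1.

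(2) By (T1), if $A$ is unital and simple, then $T(A)$ is the one-point compactification of the cone of bounded traces. So an affine homeomorphism of tracial simplices extends to a norm-preserving isomorphism of cones.

(3) Necessity is Proposition 6.2. Conversely, let $\gamma:T(B)\to T(A)$ be an isomorphism. On a stable algebra every nonzero trace has infinite norm, so in the stable case (1) applies.

On a unital algebra, (T1) shows that $\tau$ is bounded if and only if $t\tau\to0$ as $t\to0$. So $\gamma$ restricts to a weak\* homeomorphism between the cones of bounded traces. The function $\tau\mapsto\gamma(\tau)(1_A)$ is continuous and strictly positive on the compact set $T_1(B)$. Hence $\Delta(A,B)<\infty$, and Theorem A applies. ∎

**Remark 7.2.** We have not used the converse statement [EI, Theorem 3.1], because the affine bijection of tracial simplices obtained there need not be continuous. Here is an example.

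Let $X=\mathbb N\cup\{\infty\}$ and $Y=X\sqcup X$. Let $A_X,A_Y$ be the unital simple AF algebras whose $K_0$-groups are the locally constant rational functions on $X,Y$, with the strict order. Their tracial simplices have the non-homeomorphic extreme boundaries $X$ and $Y$.

Fix a bijection $f:Y\to X$. Choose finite sets $Y_l$ increasing to $Y$ such that $Y_l$ and $X_l=f(Y_l)$ contain all the limit points. Let $r_l:X\to X_l$ and $r'_l:Y\to Y_l$ be the continuous retractions that send every other point to the limit point of its copy of $X$.

The maps $fr'_l$ and $f^{-1}r_l$ induce maps on $K_0$, which lift to unital $*$-homomorphisms $\varphi_l:A_X\to A_Y$ and $\psi_l:A_Y\to A_X$. Both composites eventually fix each $K_0$-class, so in the ultrapowers they are unitarily equivalent to the inclusions. Every tracial state is a countable convex combination of extreme ones, so $\tau\varphi_l\to f_*\tau$ in norm, and similarly for $\psi_l$. Thus $A_X$ and $A_Y$ are EI-coloured isomorphic.

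## 8. Proof of Theorem D

Let $V$ be the space of convergent real sequences $f$ with $\lim_kf(k)=f(1)+f(2)$, ordered pointwise. For $r\ge1$, the sequence
$$u_r=(1,\ r,\ 1+r,\ 1+r,\ \dots)$$
is an order unit. Let $\mathcal C$ be the cone of positive functionals on $V$, with the weak\* topology, and put $\|\tau\|_r=\tau(u_r)$.

A positive functional on $V$ extends positively to $C(\mathbb N\cup\{\infty\},\mathbb R)$. The annihilator of $V$ is spanned by $\delta_\infty-\delta_1-\delta_2$, where $\delta_k$ now denotes evaluation at $k$. It follows that $\mathcal C=\ell^1_+$. This is a lattice cone, so $K_r=\{\tau\in\mathcal C:\|\tau\|_r=1\}$ is a metrizable Choquet simplex. The extreme rays of $\mathcal C$ are spanned by the $\delta_k$, $k\in\mathbb N$, and $\delta_k\to\delta_1+\delta_2$.

Every automorphism $\gamma$ of $\mathcal C$ satisfies
$$\{\gamma\delta_1,\gamma\delta_2\}=\{c\delta_1,c\delta_2\}\quad\text{for some }c>0. \tag{8.1}$$
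Indeed, $\gamma\delta_k=c_k\delta_{\pi(k)}$ for a permutation $\pi$ and scalars $c_k>0$, and this sequence converges to $\gamma\delta_1+\gamma\delta_2$. Evaluating at $u_1$ shows that $c_k$ converges, say to $c$. Thus $\gamma\delta_1+\gamma\delta_2=c(\delta_1+\delta_2)$, which gives (8.1).

### Part 1

By [Bl], there is a unital simple AF algebra $A_r$ with $T_1(A_r)\cong K_r$. It is infinite-dimensional, and hence $\mathcal Z$-stable [JS]. We claim that
$$\Delta(A_r,A_s)=r/s\qquad(r\ge s\ge1). \tag{8.2}$$
Since $u_s\le u_r\le(r/s)u_s$, a multiple of the identity map gives the upper bound. For any $\gamma$, (8.1) shows that the two ratios $\|\gamma\delta_i\|_r/\|\delta_i\|_s$, $i=1,2$, are either $(c,\,cr/s)$ or $(cr,\,c/s)$. In both cases (1.2) forces $C^2\ge r/s$. This proves (8.2).

By Theorem A(2) and Proposition 6.2, for $r>1$ the least number of colours for the pair $A_1,A_r$ is $\lfloor r\rfloor+1$. Every $n\ge2$ arises in this way. For $r=n^{2/3}$ we have $A_1\cong_nA_r\cong_nA_{r^2}$, but $A_1\not\cong_nA_{r^2}$.

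Note also that $A_1\cong_2A_{3/2}$, although by (8.2) their tracial simplices are not affinely homeomorphic.

### Part 2

Let $G\subseteq V$ be the group of eventually constant rational sequences, with the strict order. It is dense in $V=\mathrm{Aff}(K_1)$, so it is a simple dimension group [EHS]. For $r\in\{1,n\}$, let $P_r$ be the AF algebra with dimension group $G$ and scale
$$\Sigma_r=\{g\in G_+:g(k)<u_r(k)\text{ for all }k\}.$$
It is simple and nonunital. It absorbs the universal UHF algebra, and so it is $\mathcal Z$-stable. Its normed cone of densely finite traces is $(\mathcal C,\|\cdot\|_r)$.

Put $A=P_1$, $B=P_n$ and $B'=P_n\otimes\mathcal W$. Then $T(B)\cong T(B')$ isometrically, and the computation of (8.2) gives $\Delta(A,B)=n$.

*We have $A\cong_nB$.* We use the classification of homomorphisms between AF algebras [E]. Since $\Sigma_1\subseteq\Sigma_n$ and $\frac1n\Sigma_n\subseteq\Sigma_1$, there are $*$-homomorphisms $\varphi:A\to B$ and $\psi:B\to A$ inducing $\mathrm{id}_G$ and $\frac1n\mathrm{id}_G$.

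The scale of $A\otimes M_n$ is $n\Sigma_1$. So there is an isomorphism $\sigma:A\otimes M_n\to A$ such that each $\sigma(\cdot\otimes e_{ii})$ induces $\frac1n\mathrm{id}_G$. Each of these $n$ maps is approximately unitarily equivalent to $\psi\varphi$. Their sum induces $\mathrm{id}_G$, so it is approximately inner. The same argument applies to $B$, and (1.1) follows.

*We have $A\not\cong_nB'$.* Suppose that $\varphi:A\to B'$ is part of an $n$-coloured isomorphism. By (8.1), the ratios $\|\varphi^*\delta_i\|_1/\|\delta_i\|_n$, $i=1,2$, are $c$ and $c/n$. By (6.1) both lie in $[1/n,1]$, so $c=1$. Thus $\tau=\delta_1$ is a faithful tracial state on $B'$ with $\|\tau\varphi\|=1$.

Let $(e_j)$ be an increasing approximate unit of projections in $A$. For $l\ge j$, the element $\varphi(e_j)^{1/2}+\varphi(e_l-e_j)$ is a sum of orthogonal positive contractions. Hence
$$\tau\big(\varphi(e_j)^{1/2}-\varphi(e_j)\big)\le1-\tau\varphi(e_l)\longrightarrow0\qquad(l\to\infty).$$
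So $\varphi(e_j)$ is a projection. But $B'$ has no nonzero projections, since $K_0(B')=0$ and $\tau$ is faithful. Therefore $\varphi=0$, contradicting (1.1). ∎
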